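\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cb}{\mathcal C_{b}(E)}
\newcommand{\CV}{\mathcal C_{b,V}(E)}
\newcommand{\EA}{\mathcal E_A(H)}
\newcommand{\FC}{\mathcal{FC}_b^2}
\newcommand{\toV}{\stackrel{V}{\longrightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A core for the stochastic Burgers generator\\
by $L^1$ contraction and Mehler smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manca proved that the exponential functions are a core for the generator of the
Burgers equation with space-time white noise, in a weighted space of continuous
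functions. We give a short proof of this theorem. The $L^1$ contraction property
yields a local Lipschitz bound in $H^{-1}$ for the resolvent, and a coupling
shows that finite rank Mehler operators then almost commute with the generator.
No approximating equation and no derivative of the transition semigroup is used.
Well-posedness of the Fokker-Planck equation for signed measures follows.

{\bf Key words:} stochastic Burgers equation, core, $L^1$ contraction, Mehler
formula, Fokker-Planck equation.

{\bf MSC 2020:} 60H15 (primary), 47D07, 35R15, 35Q84 (secondary).
\end{abstract}

\section{Introduction and setting}

Let $W$ be a cylindrical Wiener process on $H=L^2(0,1)$. The subject of this
note is the Burgers equation with Dirichlet boundary conditions
\begin{equation}\label{e.burgers}
 dX=(AX+b(X))\,dt+dW,\qquad X(0)=x,
\end{equation}
where $A=D_\xi^2$ has domain $D(A)=H^2(0,1)\cap H^1_0(0,1)$ and
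$b(x)=\frac12D_\xi(x^2)$. Solutions are understood in the mild sense:
\begin{equation}\label{e.mild}
 X(t,x)=e^{tA}x+\int_0^te^{(t-s)A}b(X(s,x))\,ds+W_A(t),
\end{equation}
with $W_A(t)=\int_0^te^{(t-s)A}dW(s)$. We write $|\cdot|_p$ for the norm of
$L^p(0,1)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $H$.

We quote only two facts about \eqref{e.burgers}, namely its well-posedness
\cite{DPDT} and the finiteness of its moments \cite[Proposition 2.2]{DPD}. Both
are already needed to define the semigroup on a weighted space.

\begin{Proposition}[\cite{DPDT}, \cite{DPD}]\label{p.known}
Let $2\le p<\infty$. For $x\in L^p(0,1)$, equation \eqref{e.mild} has a unique
solution with continuous paths in $L^p(0,1)$. It is a measurable function of $x$
and of the noise, and it is a Markov process. For $q\ge1$ and $T>0$,
\begin{equation}\label{e.mom}
 \EE\sup_{t\le T}|X(t,x)|_p^q\le c_{p,q,T}(1+|x|_p^q).
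\end{equation}
\end{Proposition}

Put $E=L^6(0,1)$ and $V(x)=|x|_6^8|x|_4^2$. Let $\CV$ consist of the continuous
$\varphi:E\to\Rset$ for which $\|\varphi\|_{0,V}=\sup_E|\varphi|/(1+V)$ is
finite, and set $P_t\varphi(x)=\EE[\varphi(X(t,x))]$. The generator of $P_t$ is
\[
 K\varphi(x)=\lim_{t\to0^+}\frac{P_t\varphi(x)-\varphi(x)}t,\qquad x\in E.
\]
Its domain $D(K)$ is the set of $\varphi\in\CV$ such that this limit exists
everywhere and belongs to $\CV$, and
$\sup_{0<t<1}t^{-1}\|P_t\varphi-\varphi\|_{0,V}<\infty$.

The space $\EA$ of exponential functions is spanned by $\cos\langle\cdot,h\rangle$
and $\sin\langle\cdot,h\rangle$, $h\in D(A)$. On it one has the Kolmogorov operator
\begin{equation}\label{e.K0}
 K_0\varphi(x)=\frac12{\rm Tr}\,[D^2\varphi(x)]+\langle x,AD\varphi(x)\rangle
 -\frac12\langle D_\xi D\varphi(x),x^2\rangle .
\end{equation}
The main theorem of Manca \cite{Manca} says that $K$ extends $K_0$ and that $\EA$
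is a core for $K$ with respect to weighted bounded pointwise convergence. It is
Theorem \ref{t.core} below, and our purpose is to give it a simpler proof. We also
recover the second theorem of \cite{Manca}. Let $\mathcal M_V(E)$ be the space of
signed Borel measures $\mu$ on $E$ with $\int(1+V)\,d|\mu|<\infty$, and let
$P_t^*\mu(B)=\int\PP(X(t,x)\in B)\,\mu(dx)$.

\begin{Theorem}\label{t.FP}
Let $\mu\in\mathcal M_V(E)$. Exactly one family
$(\mu_t)_{t\ge0}\subset\mathcal M_V(E)$ satisfies
\begin{equation}\label{e.int}
 \int_0^T\!\!\int_E(1+V)\,d|\mu_t|\,dt<\infty,\qquad T>0,
\end{equation}
and, for all $t\ge0$ and $\varphi\in\EA$,
\begin{equation}\label{e.FP}
 \int_E\varphi\,d\mu_t-\int_E\varphi\,d\mu=\int_0^t\!\!\int_EK_0\varphi\,d\mu_s\,ds .
\end{equation}
This family is $\mu_t=P_t^*\mu$.
\end{Theorem}

The proof in \cite{Manca} passes through Galerkin approximations. It relies on an
$H^1$ bound for the gradients of the approximating semigroups
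\cite[Proposition 3.6]{DPD}, which comes from a Feynman-Kac semigroup and a
Bismut-Elworthy formula. The approximating resolvents are placed in the domain of
the Ornstein-Uhlenbeck generator and regularized several times, until a core
theorem for that generator applies.

Two observations replace these steps. First, the $L^1$ distance between two
solutions driven by the same noise does not increase. The smoothing of the heat
semigroup is therefore needed only during a short random time, and no exponential
Gronwall factor arises. For regular $f$, this gives $u=(\lambda-K)^{-1}f$ a local
Lipschitz constant in $H^{-1}$ of quadratic growth. Second, there are explicit
Gaussian averages $\Gamma_n$ which turn $u$ into a smooth function of finitely many
variables and commute with the linear part of the dynamics. The commutator
$K\Gamma_nu-\Gamma_nKu$ then involves only $b$. Since $b$ takes values in $H^{-1}$,
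the Lipschitz bound controls it.

These tools have well-known sources. The $L^1$ contraction is classical for scalar
conservation laws \cite{Kruzhkov}; for randomly forced Burgers equations see
\cite[Section 5]{Boritchev}. Closest to Section \ref{s.solution} is a polynomial
stability estimate of Cui and Sun \cite[Lemma 6]{CS}, proved by an $L^1$ argument
for the numerical analysis of the periodic problem. The operators $\Gamma_n$ are
instances of the Mehler formula for second quantization \cite{CMG}. Commutator
estimates go back to DiPerna and Lions \cite{DL}. They were combined with
Ornstein-Uhlenbeck smoothing by Ambrosio and Figalli \cite{AF}, and by Da Prato,
Flandoli and R\"ockner \cite{DFR}, who deduce a dense range condition for
continuity equations. From \cite{Manca} we keep the reduction to resolvents of
regular functions and the passage from the core to the Fokker-Planck equation.

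Among related results, \cite{RS} treats Kolmogorov equations of Burgers type with
trace class noise, and \cite{BDRS} gives uniqueness criteria for probability
solutions of Fokker-Planck equations. In \cite{GNR}, uniqueness of this kind is
shown to imply a Markov core property in the mixed topology. The recent paper
\cite{DJP} proves a local Lipschitz estimate in $H$ for $P_tf$, with $f$ merely
bounded and a constant that grows exponentially in $|x|_2^2$.

Section \ref{s.notation} fixes the notation. Section \ref{s.solution} compares two
solutions, and Section \ref{s.semigroup} draws the consequences for the semigroup
and the resolvent. The commutator estimate is in Section \ref{s.mehler}. The two
theorems are proved in Sections \ref{s.core} and \ref{s.FP}.

\section{Notation and elementary facts}\label{s.notation}

The letter $c$ stands for constants that may change from line to line. We denote
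by $\Cb$ the bounded continuous functions on $E$, with supremum norm $\|\cdot\|_0$.

For $\varphi_n,\varphi\in\CV$ we write $\varphi_n\toV\varphi$ if
$\varphi_n\to\varphi$ pointwise and $\sup_n\|\varphi_n\|_{0,V}<\infty$. In the
language of \cite{Priola} and \cite{Manca}, this is the $\pi$-convergence of
$\varphi_n/(1+V)$ to $\varphi/(1+V)$. For several indices, the notation
\[
 \lim_{n_1\to\infty}\cdots\lim_{n_m\to\infty}\frac{\varphi_{n_1,\dots,n_m}}{1+V}
 \stackrel{\pi}{=}\frac{\varphi}{1+V}
\]
means that each of the successive limits, starting with $n_m$, holds in this sense.
Since $|x|_2\le|x|_4\le|x|_6$,
\begin{equation}\label{e.weight}
 |x|_4^q\le1+V(x),\qquad 0\le q\le10 .
\end{equation}

The functions $e_k(\xi)=\sqrt2\sin(k\pi\xi)$ form an orthonormal basis of $H$, and
$Ae_k=-\alpha_ke_k$ with $\alpha_k=\pi^2k^2$. The dual $H^{-1}$ of $H^1_0(0,1)$
carries the norm $|z|_{-1}=|(-A)^{-1/2}z|_2$, for which $e^{tA}$ is a contraction.
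From $|D_\xi z|_{-1}\le|z|_2$ we get
\begin{equation}\label{e.b}
 |b(x)-b(y)|_{-1}\le\tfrac12|x+y|_4|x-y|_4 .
\end{equation}
We use the usual heat semigroup bounds: for $t>0$ and $1\le p\le q<\infty$,
\begin{equation}\label{e.heat}
\begin{gathered}
 |e^{tA}z|_2\le ct^{-\frac12}|z|_{-1},\qquad
 |e^{tA}z|_q\le ct^{-\frac12(\frac1p-\frac1q)}|z|_p,\\
 |e^{tA}D_\xi z|_q\le ct^{-\frac12-\frac12(\frac1p-\frac1q)}|z|_p .
\end{gathered}
\end{equation}

Finally, let $G=\sum_kg_ke_k$, where the $g_k$ are independent centered Gaussian
variables with $\sigma^2=\sum_k\EE g_k^2<\infty$. Each $G(\xi)$ is Gaussian with
variance at most $2\sigma^2$. By Fubini's theorem and Jensen's inequality,
\begin{equation}\label{e.gauss}
 \EE|G|_6^q\le c_q\sigma^q,\qquad q\ge1 .
\end{equation}
For $G=W_A(t)$ one has $\sigma^2\le\sum_k\min(t,k^{-2})\le c\sqrt t$.

\section{Estimates on the difference of two solutions}\label{s.solution}

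Fix $x,y\in E$ and set
\[
 w(t)=X(t,x)-X(t,y),\qquad a(t)=\tfrac12\big(X(t,x)+X(t,y)\big).
\]
The noise cancels in the difference, so that, path by path,
\begin{equation}\label{e.w}
 w(t)=e^{tA}(x-y)+\int_0^te^{(t-s)A}D_\xi\big(a(s)w(s)\big)\,ds .
\end{equation}

\begin{Lemma}\label{l.contr}
Almost surely, $t\mapsto|w(t)|_1$ is nonincreasing.
\end{Lemma}

\begin{proof}
Both $a$ and $w$ are continuous in $L^4(0,1)$, so $D_\xi(aw)$ is continuous in
$H^{-1}$. By the energy estimate for the linear heat equation, $w$ belongs to
$L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$ for every $T$, and
$\partial_tw=D_\xi(D_\xi w+aw)$.

Let $\theta(r)=(r^2+\varepsilon^2)^{1/2}$. Then $\theta'(0)=0$, the function
$\theta''$ is positive and bounded, and $r^2\theta''(r)\le\varepsilon$. The chain
rule and the inequality $-p^2-pq\le q^2/4$ give, for almost every $t$,
\begin{align*}
 \frac d{dt}\int_0^1\theta(w)\,d\xi
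 &=-\int_0^1\theta''(w)\big((D_\xi w)^2+aw\,D_\xi w\big)\,d\xi\\
 &\le\frac14\int_0^1\theta''(w)w^2a^2\,d\xi\le\frac\varepsilon4|a|_2^2 .
\end{align*}
Integrate between any two times and let $\varepsilon\to0$.
\end{proof}

\begin{Proposition}\label{p.path}
Let $M=1+\sup_{s\le1}|a(s)|_2$. There is an absolute constant $c$ such that,
almost surely,
\[
 |X(t,x)-X(t,y)|_1\le c\,(t^{-1/2}+M^2)\,|x-y|_{-1},\qquad t>0 .
\]
\end{Proposition}

\begin{proof}
For $0<\delta\le1$ let $N=\sup_{s\le\delta}s^{1/2}|w(s)|_2$, which is finite. For
$0<s\le\delta$ we have $|a(s)w(s)|_1\le MNs^{-1/2}$. Hence \eqref{e.w} and
\eqref{e.heat} give, for $0<t\le\delta$,
\[
 t^{1/2}|w(t)|_2\le c|x-y|_{-1}+cMN\,t^{1/2}\int_0^t(t-s)^{-3/4}s^{-1/2}\,ds .
\]
Thus $N\le c_1|x-y|_{-1}+c_1M\delta^{1/4}N$ with an absolute constant $c_1\ge1$.
The choice $\delta=(2c_1M)^{-4}$ yields $N\le2c_1|x-y|_{-1}$. By Lemma
\ref{l.contr}, for every $t>0$,
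\[
 |w(t)|_1\le|w(t\wedge\delta)|_1\le|w(t\wedge\delta)|_2
 \le2c_1(t^{-1/2}+\delta^{-1/2})|x-y|_{-1}.\qedhere
\]
\end{proof}

The contraction also gives continuous dependence in $E$.

\begin{Corollary}\label{c.cont}
If $y\to x$ in $E$, then $\EE|X(t,x)-X(t,y)|_6\to0$ for each $t\ge0$.
\end{Corollary}

\begin{proof}
By \eqref{e.w} and \eqref{e.heat},
\[
 |w(t)|_6\le c|x-y|_6+c\int_0^t(t-s)^{-11/12}|a(s)w(s)|_1\,ds .
\]
The Cauchy-Schwarz inequality and Lemma \ref{l.contr} give, at time $s$,
\[
 |aw|_1\le|w|_1^{1/2}|a^2w|_1^{1/2}
 \le|x-y|_1^{1/2}\big(|X(s,x)|_3+|X(s,y)|_3\big)^{3/2}.
\]
Take expectations and use \eqref{e.mom}.
\end{proof}

\section{The semigroup and its resolvent in $\CV$}\label{s.semigroup}

The first two propositions are the standard framework of $\pi$-semigroups
(compare \cite{Priola} and \cite[Section 4]{Manca}). We include the proofs. Because
$V$ is a product of two norms, small values of $|x|_4$ need separate attention.

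\begin{Proposition}\label{p.semigroup}
There are $c_0\ge1$ and $\omega\ge0$ such that
\begin{equation}\label{e.PV}
 P_t(1+V)\le c_0e^{\omega t}(1+V),\qquad t\ge0 .
\end{equation}
The operators $P_t$ form a semigroup on $\CV$, and $t\mapsto P_t\varphi(x)$ is
continuous for all $\varphi\in\CV$ and $x\in E$.
\end{Proposition}

\begin{proof}
By the Markov property, \eqref{e.PV} follows once $P_tV\le c(1+V)$ for $0<t\le1$.
If $|x|_4\ge1$, the Cauchy-Schwarz inequality and \eqref{e.mom} give
$P_tV(x)\le c(1+|x|_6^8)(1+|x|_4^2)\le4cV(x)$.

Let $|x|_4\le1$ and put $\eta=|X(t,x)-e^{tA}x|_6$. By \eqref{e.mild} and
\eqref{e.heat},
\[
 \eta\le|W_A(t)|_6+c\int_0^t(t-s)^{-2/3}|X(s,x)|_4^2\,ds,
\]
so $\EE\eta^q\le c_qt^{q/4}$ by \eqref{e.gauss} and \eqref{e.mom}. Moreover
$|e^{tA}x|_6\le c\min(|x|_6,t^{-1/24})$. Therefore
\[
 V(X(t,x))\le c\big(|e^{tA}x|_6^8+\eta^8\big)\big(|x|_4^2+\eta^2\big)
 \le c\big(V(x)+t^{-1/3}\eta^2+\eta^8+\eta^{10}\big),
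\]
and the expectation of the right side is at most $c(1+V(x))$.

Now let $\varphi\in\CV$. The variable $\varphi(X(t,x))$ is continuous in
probability in $t$, by continuity of the paths, and in $x$, by Corollary
\ref{c.cont}. By \eqref{e.mom} its second moment is bounded when $t$ and $|x|_6$
are bounded. Hence $P_t\varphi(x)$ is continuous in each variable. The semigroup
law is the Markov property.
\end{proof}

For ${\rm Re}\,\lambda>\omega$ and $f\in\CV$ define
\[
 R_\lambda f(x)=\int_0^\infty e^{-\lambda t}P_tf(x)\,dt .
\]
Complex values of $\lambda$, for which the spaces are complexified, occur only in
Section \ref{s.FP}.

\begin{Proposition}\label{p.generator}
\begin{itemize}
\item[(i)] Let $\varphi,g\in\CV$. Then $\varphi\in D(K)$ and $K\varphi=g$ if and
only if $P_t\varphi(x)=\varphi(x)+\int_0^tP_sg(x)\,ds$ for all $t$ and $x$.
\item[(ii)] $R_\lambda$ is the inverse of $\lambda-K:D(K)\to\CV$.
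\item[(iii)] If $f_n\toV f$, then $R_\lambda f_n\toV R_\lambda f$ and
$KR_\lambda f_n\toV KR_\lambda f$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) If $\varphi\in D(K)$, dominated convergence shows that the continuous function
$t\mapsto P_t\varphi(x)$ has right derivative $P_tK\varphi(x)$. This derivative is
continuous, so the identity holds. The converse is immediate from Proposition
\ref{p.semigroup}.

(ii) By \eqref{e.PV} and dominated convergence, $u=R_\lambda f$ is in $\CV$. The
function $P_tu(x)=e^{\lambda t}\int_t^\infty e^{-\lambda s}P_sf(x)\,ds$ has
derivative $P_t(\lambda u-f)(x)$. So $u\in D(K)$ and $Ku=\lambda u-f$, by (i). For
$\varphi\in D(K)$, the derivative of $e^{-\lambda t}P_t\varphi(x)$ is
$-e^{-\lambda t}P_t(\lambda-K)\varphi(x)$. Integrating over $(0,\infty)$ gives
$R_\lambda(\lambda-K)\varphi=\varphi$.

(iii) Use \eqref{e.PV}, dominated convergence and $KR_\lambda=\lambda R_\lambda-I$.
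\end{proof}

The next statement is all the regularity of the resolvent that we need.

\begin{Proposition}\label{p.lip}
Let $\lambda>\omega$, and let $f\in\Cb$ be Lipschitz for the norm $|\cdot|_1$.
Then $u=R_\lambda f$ and $Ku$ belong to $\Cb$, and for some constant $C_u$
\begin{equation}\label{e.lip}
 |u(x)-u(y)|\le C_u\big(1+|x|_2^2+|y|_2^2\big)|x-y|_{-1},\qquad x,y\in E .
\end{equation}
\end{Proposition}

\begin{proof}
We have $\|u\|_0\le\|f\|_0/\lambda$ and $Ku=\lambda u-f$. If $\ell$ is the
Lipschitz constant of $f$, Proposition \ref{p.path} gives
\[
 |u(x)-u(y)|\le c\ell\,|x-y|_{-1}\int_0^\infty e^{-\lambda t}
 \big(t^{-1/2}+\EE M^2\big)\,dt ,
\]
and $\EE M^2\le c(1+|x|_2^2+|y|_2^2)$ by \eqref{e.mom}.
\end{proof}

\section{The Mehler operators}\label{s.mehler}

Let $\tau_{n,k}=(1-k/n)^+$, and define diagonal operators by
\[
 \Lambda_ne_k=\tau_{n,k}e_k,\qquad \Sigma_ne_k=(1-\tau_{n,k}^2)^{1/2}e_k .
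\]
Thus $\Lambda_nx$ is a Fej\'er mean of the odd $2$-periodic extension of $x$. On
$L^p(0,1)$, $1\le p<\infty$, the operators $\Lambda_n$ are therefore contractions
that converge strongly to the identity. Being diagonal, they have the same two
properties on $H^{-1}$.

Let $G_n=\sum_kg_{n,k}e_k$ have independent centered Gaussian coordinates with
\[
 \EE g_{n,k}^2=\frac{1-\tau_{n,k}^2}{2\alpha_k}.
\]
The sum of these variances tends to $0$ as $n\to\infty$, by dominated convergence.
So \eqref{e.gauss} gives
\begin{equation}\label{e.Gn}
 \lim_{n\to\infty}\EE|G_n|_6^q=0,\qquad q\ge1 .
\end{equation}
For $f\in\Cb$ we set
\[
 \Gamma_nf(x)=\EE[f(\Lambda_nx+G_n)],\qquad x\in E .
\]
Let $\FC$ be the space of cylindrical functions
\begin{equation}\label{e.cyl}
 \psi(x)=F(\langle x,h_1\rangle,\dots,\langle x,h_d\rangle),
\end{equation}
with $d\in\Nset$, $h_i\in D(A)$ and $F\in C_b^2(\Rset^d)$. It contains $\EA$. Its
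elements are Lipschitz for $|\cdot|_1$, because the $h_i$ are bounded.

\begin{Lemma}\label{l.mehler}
If $f\in\Cb$, then $\Gamma_nf\in\FC$ and $\Gamma_nf\toV f$.
\end{Lemma}

\begin{proof}
The range of $\Lambda_n$ lies in $H_n={\rm span}(e_1,\dots,e_n)$. Write
$G_n=G'+G''$, where $G'$ is the component in $H_n$. It has a nondegenerate Gaussian
density $\gamma$ on $H_n$ and is independent of $G''$. Hence
$\Gamma_nf(x)=(\gamma*\bar f)(\Lambda_nx)$, where $\bar f(z)=\EE[f(z+G'')]$ is
bounded on $H_n$. The convolution is smooth with bounded derivatives, so
$\Gamma_nf\in\FC$. Finally $\|\Gamma_nf\|_0\le\|f\|_0$, and $\Gamma_nf(x)\to f(x)$
because $\Lambda_nx+G_n\to x$ in $E$ in probability.
\end{proof}

\subsection{The commutator of $\Gamma_n$ and $P_t$}

The failure of $\Gamma_n$ to commute with $P_t$ is measured by
\[
 \rho_n(x)=\Big(\EE\,|\Lambda_nb(x)-b(\Lambda_nx+G_n)|_{-1}^2\Big)^{1/2}.
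\]
By \eqref{e.b}, for $y=\Lambda_nx+G_n$,
\[
 |\Lambda_nb(x)-b(y)|_{-1}\le|\Lambda_nb(x)-b(x)|_{-1}+\tfrac12|x+y|_4|x-y|_4 .
\]
The properties of $\Lambda_n$ and \eqref{e.Gn} then show that, for all $x\in E$,
\begin{equation}\label{e.rho}
 \sup_n\rho_n(x)\le c(1+|x|_4^2),\qquad\lim_{n\to\infty}\rho_n(x)=0 .
\end{equation}

\begin{Proposition}\label{p.comm}
Let $u\in\Cb$ satisfy \eqref{e.lip}. Then, with $c$ independent of $n$ and $x$,
\[
 \limsup_{t\to0^+}\frac{|P_t\Gamma_nu(x)-\Gamma_nP_tu(x)|}t
 \le c\,C_u(1+|x|_2^2)\,\rho_n(x).
\]
\end{Proposition}

\begin{proof}
We represent the two terms by processes with the same initial value and the same
noise. Let $W'$ be a second cylindrical Wiener process, with $W$, $W'$ and $G_n$
independent. Since $\Lambda_n^2+\Sigma_n^2=I$,
\[
 \widetilde W=\Lambda_nW+\Sigma_nW'
\]
is a cylindrical Wiener process, independent of $G_n$. Let $\widetilde X$ solve
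\eqref{e.burgers} with noise $\widetilde W$ and initial value $y=\Lambda_nx+G_n$.
Conditioning on $G_n$, we find
\[
 \Gamma_nP_tu(x)=\EE[u(\widetilde X(t))].
\]

Next let $Z(t)=e^{tA}G_n+\Sigma_nW'_A(t)$. Its coordinates are independent centered
Gaussian variables, with variances
\[
 e^{-2\alpha_kt}\,\frac{1-\tau_{n,k}^2}{2\alpha_k}
 +(1-\tau_{n,k}^2)\,\frac{1-e^{-2\alpha_kt}}{2\alpha_k}
 =\frac{1-\tau_{n,k}^2}{2\alpha_k}.
\]
So $Z(t)$ has the law of $G_n$. It is also independent of $X(t)=X(t,x)$. Hence
\[
 P_t\Gamma_nu(x)=\EE[u(U(t))],\qquad\text{where }U(t)=\Lambda_nX(t)+Z(t).
\]

The operators $\Lambda_n$ and $\Sigma_n$ commute with $e^{tA}$, so \eqref{e.mild}
gives
\[
 U(t)=e^{tA}y+\int_0^te^{(t-s)A}\Lambda_nb(X(s))\,ds+\widetilde W_A(t).
\]
The mild equation for $\widetilde X$ has the same first and last terms. Therefore
\[
 \frac{|U(t)-\widetilde X(t)|_{-1}}t\le
 J(t):=\frac1t\int_0^t|\Lambda_nb(X(s))-b(\widetilde X(s))|_{-1}\,ds .
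\]
Apply \eqref{e.mom} to $X$ and, conditionally on $G_n$, to $\widetilde X$. With
\eqref{e.Gn}, this shows that $\EE|U(t)|_2^4$ and $\EE|\widetilde X(t)|_2^4$ are at
most $c(1+|x|_2^4)$, for all $n$ and $t\le1$. By \eqref{e.lip} and the
Cauchy-Schwarz inequality,
\[
 \frac{|P_t\Gamma_nu(x)-\Gamma_nP_tu(x)|}t
 \le c\,C_u(1+|x|_2^2)\big(\EE J(t)^2\big)^{1/2},\qquad 0<t\le1 .
\]
By \eqref{e.b} and continuity of the paths, $J(t)\to|\Lambda_nb(x)-b(y)|_{-1}$
almost surely as $t\to0^+$. Moreover $J(t)$ is dominated by the square integrable
variable $\sup_{s\le1}(|X(s)|_4^2+|\widetilde X(s)|_4^2)$. Hence
$\EE J(t)^2\to\rho_n(x)^2$.
\end{proof}

\section{Main result: the exponential functions are a core}\label{s.core}

\begin{Theorem}\label{t.core}
Every $\varphi\in\EA$ belongs to $D(K)$ and satisfies $K\varphi=K_0\varphi$.
Moreover, $\EA$ is a $\pi$-core for $K$: given $\varphi\in D(K)$, there are
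$m\in\Nset$ and functions $\varphi_{n_1,\dots,n_m}\in\EA$ with
\begin{align*}
 \lim_{n_1\to\infty}\cdots\lim_{n_m\to\infty}
 \frac{\varphi_{n_1,\dots,n_m}}{1+V}&\stackrel{\pi}{=}\frac{\varphi}{1+V},\\
 \lim_{n_1\to\infty}\cdots\lim_{n_m\to\infty}
 \frac{K_0\varphi_{n_1,\dots,n_m}}{1+V}&\stackrel{\pi}{=}\frac{K\varphi}{1+V}.
\end{align*}
One can always take $m=4$.
\end{Theorem}

For $\varphi_n,\varphi\in D(K)$, let us say that $\varphi_n\to\varphi$ {\em in
graph} if $\varphi_n\toV\varphi$ and $K\varphi_n\toV K\varphi$. The theorem follows
from two lemmata. The first passes from $\EA$ to $\FC$, and the second from $\FC$
to $D(K)$.

\begin{Lemma}\label{l.cyl}
Every $\psi\in\FC$ belongs to $D(K)$, and $K\psi$ is given by \eqref{e.K0}.
Moreover, $\psi$ is the limit in graph of a sequence in $\EA$.
\end{Lemma}

\begin{proof}
Let $\psi$ be as in \eqref{e.cyl}, and set
$B_i(x)=\langle x,Ah_i\rangle-\frac12\langle x^2,D_\xi h_i\rangle$. Formula
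\eqref{e.K0} reads
\begin{equation}\label{e.K0cyl}
 K_0\psi=\frac12\sum_{i,j}\langle h_i,h_j\rangle\,\partial_i\partial_jF
 +\sum_iB_i\,\partial_iF ,
\end{equation}
with the derivatives evaluated at $(\langle x,h_i\rangle)_{i\le d}$. By
\eqref{e.weight}, the $B_i$ and $K_0\psi$ belong to $\CV$. The weak form of
\eqref{e.mild} is
\[
 d\langle X(t,x),h_i\rangle=B_i(X(t,x))\,dt+\langle h_i,dW(t)\rangle .
\]
It\^o's formula in $\Rset^d$ gives $P_t\psi=\psi+\int_0^tP_sK_0\psi\,ds$. The first
claim now follows from Proposition \ref{p.generator}(i).

Choose $\chi\in C_c^\infty((-2,2)^d)$ equal to $1$ on $[-1,1]^d$. Extend
$\chi(\cdot/n)F$ from $[-2n,2n]^d$ to a function of period $4n$ in each variable.
By Fej\'er's theorem, some trigonometric polynomial $F_n$ is within $1/n$ of this
extension in $C_b^2(\Rset^d)$. The $F_n$ and their derivatives up to order two are
uniformly bounded, and they converge pointwise to those of $F$. The functions
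$\psi_n(x)=F_n(\langle x,h_1\rangle,\dots,\langle x,h_d\rangle)$ belong to $\EA$,
and \eqref{e.K0cyl} shows that $\psi_n\to\psi$ in graph.
\end{proof}

\begin{Lemma}\label{l.core}
Every $\varphi\in D(K)$ is the iterated limit in graph of a family
$(\varphi_{n_1,n_2,n_3})\subset\FC$.
\end{Lemma}

\begin{proof}
{\bf Step 1.} Fix $\lambda>\omega$ and put $f=\lambda\varphi-K\varphi$, so that
$\varphi=R_\lambda f$. Define
\[
 f_{n_1}=\max(-n_1,\min(f,n_1)),\qquad f_{n_1,n_2}=\Gamma_{n_2}f_{n_1},
\]
and let $\varphi_{n_1}=R_\lambda f_{n_1}$ and
$\varphi_{n_1,n_2}=R_\lambda f_{n_1,n_2}$. Clearly $f_{n_1}\toV f$, and
$f_{n_1,n_2}\toV f_{n_1}$ as $n_2\to\infty$ by Lemma \ref{l.mehler}. By Proposition
\ref{p.generator}(iii), $\varphi_{n_1,n_2}\to\varphi_{n_1}$ and
$\varphi_{n_1}\to\varphi$ in graph.

{\bf Step 2.} Fix $n_1,n_2$ and let $u=\varphi_{n_1,n_2}$. Since
$f_{n_1,n_2}\in\FC$, Proposition \ref{p.lip} shows that $u$ and $Ku$ are bounded
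and that \eqref{e.lip} holds. By Lemmata \ref{l.mehler} and \ref{l.cyl},
$\Gamma_nu\in\FC\subset D(K)$. By Proposition \ref{p.generator}(i),
$\|P_tu-u\|_0\le t\|Ku\|_0$. Dominated convergence then gives, pointwise as
$t\to0^+$,
\[
 \frac{P_t\Gamma_nu-\Gamma_nP_tu}t
 =\frac{P_t\Gamma_nu-\Gamma_nu}t-\Gamma_n\frac{P_tu-u}t
 \longrightarrow K\Gamma_nu-\Gamma_nKu .
\]
So Proposition \ref{p.comm} says that
\[
 |K\Gamma_nu(x)-\Gamma_nKu(x)|\le c\,C_u(1+|x|_2^2)\,\rho_n(x).
\]
By \eqref{e.rho} and \eqref{e.weight}, the right side tends to $0$ for each $x$ and
is at most $c\,C_u(1+V(x))$. Lemma \ref{l.mehler} gives $\Gamma_nu\toV u$ and
$\Gamma_nKu\toV Ku$. Hence $\Gamma_nu\to u$ in graph, and we may take
$\varphi_{n_1,n_2,n_3}=\Gamma_{n_3}\varphi_{n_1,n_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.core}]
The first assertion is contained in Lemma \ref{l.cyl}. For the second, take the
family of Lemma \ref{l.core} and apply Lemma \ref{l.cyl} to each of its members.
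This supplies the fourth index.
\end{proof}

\section{The Fokker-Planck equation: proof of Theorem \ref{t.FP}}\label{s.FP}

{\bf Existence.} By \eqref{e.PV}, the measures $\mu_t=P_t^*\mu$ satisfy
\[
 \int_E(1+V)\,d|\mu_t|\le c_0e^{\omega t}\int_E(1+V)\,d|\mu| ,
\]
which gives \eqref{e.int}. For $\varphi\in\EA$, integrating the identity
$P_t\varphi=\varphi+\int_0^tP_sK_0\varphi\,ds$ against $\mu$ gives \eqref{e.FP}.

\medskip\noindent
{\bf Uniqueness.} Let $\nu_t$ be the difference of two solutions. By Theorem
\ref{t.core}, \eqref{e.int} and dominated convergence, applied to one index at a
time,
\begin{equation}\label{e.nu}
 \int_E\varphi\,d\nu_t=\int_0^t\!\!\int_EK\varphi\,d\nu_s\,ds,
 \qquad\varphi\in D(K),\ t\ge0 .
\end{equation}
We conclude by a finite Laplace transform, as in Lyubich's uniqueness theorem for
the abstract Cauchy problem (\cite{Lyubich}; see also \cite[Section 4.1]{Pazy}).

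Fix $f\in\EA$. The function $g(t)=\int f\,d\nu_t$ is continuous by \eqref{e.nu}.
For ${\rm Re}\,\lambda>\omega$ set $v(t)=\int R_\lambda f\,d\nu_t$. Then
\eqref{e.nu} reads $v(t)=\int_0^t(\lambda v(s)-g(s))\,ds$. Solving this equation,
we obtain for every $T>0$
\[
 \int_0^Te^{\lambda(T-s)}g(s)\,ds=-\int_ER_\lambda f\,d\nu_T .
\]
The left side is an entire function of $\lambda$, bounded on the half-plane
${\rm Re}\,\lambda\le\omega+1$. On the complementary half-plane, the right side has
modulus at most $\|f\|_0\,|\nu_T|(E)/{\rm Re}\,\lambda$. By Liouville's theorem the
entire function is constant, and letting $\lambda\to+\infty$ shows that it is zero.
At $\lambda=0$ we get $\int_0^Tg(s)\,ds=0$. Since $T$ is arbitrary, $g=0$.

Thus $\int e^{i\langle x,h\rangle}\nu_t(dx)=0$ for all $t\ge0$ and $h\in D(A)$. As
$D(A)$ is dense in $E^*=L^{6/5}(0,1)$, the Fourier transform of $\nu_t$ vanishes
identically. Hence $\nu_t=0$. \qed

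\end{document}
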